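\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sym}{\mathbin{\widetilde{\otimes}}}

\title{Variations and estimators for arbitrary processes in a Wiener chaos:\\ a necessary and sufficient condition for asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the quadratic variation of a process in a Wiener chaos of any order is asymptotically normal, with no assumption on its kernel. This happens if and only if the largest eigenvalues of the covariance operators of the increments and of their Malliavin derivatives are negligible compared with the standard deviation of the statistic. For every stationary sequence in a Wiener chaos, we deduce that the sums of squares obey Donsker's theorem if and only if their variance is regularly varying with index one. This extends the quadratic Breuer--Major theorem to all chaoses. In the second chaos, asymptotic normality is equivalent to the vanishing of the third moment. For every self-similar chaos process with stationary increments, the usual estimator of the Hurst parameter $H$ is asymptotically normal as soon as it converges at the rate $\sqrt N\log N$, which requires $H<3/4$.
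\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60F05, 60H07; secondary 60F17, 60G18, 62F12.

\noindent\textit{Key words.} Multiple stochastic integral, quadratic variation, Breuer--Major theorem, third moment theorem, Hermite process, Malliavin calculus, Hurst parameter.

\section{Introduction}

\subsection{Context and motivation}

A process $Z$ \emph{lives in the $q$th Wiener chaos} if every $Z(t)$ is a multiple Wiener--It\^o integral of order $q$. For $q=1$ this means that $Z$ is a centered Gaussian process. For $q\ge2$ the class contains the standard non-Gaussian models of self-similarity and long memory: the Rosenblatt and Hermite processes \cite{DM,Ta} and the generalized Hermite processes \cite{BT}. The self-similarity parameter of such a process is usually estimated from the sum of its squared increments. Tests and confidence intervals then require the limit law of this sum.

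Tudor and Viens \cite{TV} proposed to treat this problem, in any finite chaos, by expanding the quadratic variation into multiple integrals and applying the criteria of \cite{NP,NOL} to each term. They carried this out for the Rosenblatt process and found a non-Gaussian limit for every $H\in(1/2,1)$. Non-Gaussian limits were later obtained for Hermite processes of all orders \cite{CTV}, for Hermite fields \cite{Tr}, and for fractionally filtered processes with monomial kernels \cite{As1}. Gaussian limits were obtained for autoregressions driven by second-chaos noise \cite{DEAV} and for sparse selections of increments of Hermite processes \cite{AT,ALT}.

Each of these results rests on computations with one explicit family of kernels. For Gaussian data, in contrast, a single criterion decides all cases. The purpose of this paper is to give such a criterion in every Wiener chaos. We assume neither self-similarity nor stationarity, and the kernels are arbitrary.

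\subsection{Summary of results}

Let $X_i=I_q(f_i)/\sqrt{q!}$, $i\in J$, be a finite family of multiple integrals of order $q$ with symmetric kernels, for instance the increments of a process. Put
\begin{equation}\label{defS}
S=\sum_{i\in J}X_i^2,\qquad \sigma^2=\Var S,\qquad F=\frac{S-\E S}{\sigma}.
\end{equation}
For $1\le r\le q$, the sum of contractions $R_r$ below is the kernel of a nonnegative trace-class operator, and we set
\begin{equation}\label{defR}
R_r=\sum_{i\in J}f_i\otimes_{q-r}f_i,\qquad \lambda=\max_{1\le r\le q}\|R_r\|_{\op}.
\end{equation}
Up to the factor $q!/r!$, the nonzero eigenvalues of $R_r$ are those of the covariance operator of the vector of Malliavin derivatives $(D^{q-r}X_i)_{i\in J}$. When the family depends on $N$, with $q$ fixed, we write $S_N,\sigma_N,F_N,\lambda_N$.

The following facts are known for $q=1$.
\begin{enumerate}
\item $F_N$ is asymptotically normal if and only if $\lambda_N/\sigma_N\to0$, and if and only if $\E F_N^3\to0$. This follows by diagonalization; see \cite{Vi,NV} for detailed studies.
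\item For a stationary sequence, $F_N$ is asymptotically normal if the covariance is square summable \cite{BM}. For the increments of fractional Brownian motion, it is asymptotically normal if and only if $H\le3/4$ \cite{BM,DM,Ta}.
\end{enumerate}
We prove the following results for every $q$.
\begin{enumerate}
\setcounter{enumi}{2}
\item For arbitrary kernels (Theorems \ref{BE} and \ref{main}):
\begin{enumerate}
\item $F_N$ is asymptotically normal if and only if $\lambda_N/\sigma_N\to0$;
\item its total variation distance to the normal law is at most $C_q\lambda_N/\sigma_N$;
\item every non-Gaussian limit $Y$ satisfies $\E e^{tY}=\infty$ for some $t>0$.
\end{enumerate}
\item If $(X_i)_{i\ge1}$ is stationary and $J=\{1,\dots,N\}$ (Theorem \ref{stat}):
\begin{enumerate}
\item the partial sums of the squares obey Donsker's theorem if and only if $\sigma_{2N}^2/\sigma_N^2\to2$;
\item in particular, they do so whenever $\sum_n\Cov(X_1^2,X_n^2)<\infty$.
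\end{enumerate}
\item If $q=2$, or if the kernels are nonnegative, $F_N$ is asymptotically normal if and only if $\E F_N^3\to0$ (Theorem \ref{third}).
\item In all cases, $F$ is within $C_q\varepsilon^{1/3}$ of a normal law after the Wick squares of at most $\varepsilon^{-2}$ principal components are subtracted (Theorem \ref{adjust}). The number $\lambda$ also controls every polynomial variation, up to an explicit term (Theorem \ref{poly}).
\item For an $H$-self-similar process with stationary increments (Theorems \ref{estim} and \ref{classB}):
\begin{enumerate}
\item the estimator $\hat H_N$ has the rate $\sqrt N\log N$ if and only if it is asymptotically normal at that rate;
\item in that case $H<3/4$, and there are asymptotically exact confidence intervals which use neither $q$ nor the kernel;
\item for generalized Hermite processes whose kernel is bounded on the unit sphere, $F_N$ is asymptotically normal if and only if $H\le3/4$.
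\end{enumerate}
\end{enumerate}

The hypotheses in point 4 involve only fourth moments of the observations, and no mixing condition. Point 4(b) resembles Newman's theorem for associated variables \cite{Ne}, but we do not assume association. For associated sequences, the analogue of 4(a) is false \cite{He}. Point 7 bears on the suggestion in \cite{TV}, made there for the highest chaos term, that the threshold $3/4$ is universal.

The proof of point 3 has two parts. The fourth moment theorem asks that the kernels of $S$ be nearly orthogonal to all tensor products, however their variables are divided into two groups. We show that for a sum of squares every such division is controlled by $\lambda$. Conversely, we test $S$ against the Wick powers of a leading eigenvector and find that its $k$th moment norm grows at least like $k\lambda$.

We use the Malliavin--Stein bound of Nourdin and Peccati \cite{NPbook} and the formula for the covariance of squares of multiple integrals \cite{RS,NR}. Measuring a kernel by the operator norms of its flattenings is an idea found in \cite{La,DS}; see also \cite{As2}, which describes the limits of general sequences of multiple integrals. In quantum many-body theory, the $R_r$ would be called reduced density matrices, and the recursion in Proposition \ref{lower} is the usual ladder estimate for bosonic creation operators.

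Section \ref{prelim} collects the tools from stochastic analysis. Section \ref{var} contains the limit theorems and Section \ref{est} the statistical results. Two computations are deferred to the Appendix.

\section{Preliminaries}\label{prelim}

We work with an isonormal Gaussian process over a separable space $\HH=L^2(\mathbb X,\nu)$, where $\nu$ is $\sigma$-finite and has no atoms. We denote by $I_n$ the multiple integral of order $n$, by $D$ the Malliavin derivative, by $L$ the Ornstein--Uhlenbeck generator, and by $\tilde h$ the symmetrization of $h$; see \cite{Nu,NPbook}. The symbol $\|\cdot\|$ is the $L^2$ norm of a kernel, which is also the Hilbert--Schmidt norm of the corresponding operator. The symbol $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We write $\NN$ for a standard normal variable, and $d_{TV}$ and $d_W$ for the total variation and Wasserstein distances.

For $f\in\HH^{\odot p}$ and $g\in\HH^{\odot m}$, the contraction $f\otimes_rg$ is obtained by identifying $r$ variables of $f$ with $r$ variables of $g$ and integrating them out. The product formula reads
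\begin{equation}\label{prod}
I_p(f)I_m(g)=\sum_{r=0}^{p\wedge m}r!\binom pr\binom mrI_{p+m-2r}(f\otimes_rg).
\end{equation}
We also need two identities \cite{NR}:
\begin{align}
\|f\otimes_rg\|^2&=\langle f\otimes_{p-r}f,\;g\otimes_{m-r}g\rangle,\label{fub}\\
\binom{p+m}{p}\|f\sym g\|^2&=\sum_{r=0}^{p\wedge m}\binom pr\binom mr\|f\otimes_rg\|^2.\label{symm}
\end{align}
The first is Fubini's theorem. The second holds because exactly $p!\,m!\binom pr\binom mr$ permutations move $r$ variables from $f$ to $g$.

Let $X=I_p(f)/\sqrt{p!}$ and $G=I_m(g)/\sqrt{m!}$. The left side of (\ref{symm}) is the second moment of the highest chaos term of $XG$. By (\ref{prod}) and orthogonality,
\begin{equation}\label{cov}
(\E[XG])^2+\sum_{r=1}^{p\wedge m}\binom pr\binom mr\|f\otimes_rg\|^2
\le\Cov(X^2,G^2)\le C_{p,m}\sum_{r=1}^{p\wedge m}\|f\otimes_rg\|^2 .
\end{equation}

If $Y$ belongs to the sum of the chaoses of order at most $n$, hypercontractivity gives
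\begin{equation}\label{hyper}
\|Y\|_p\le(p-1)^{n/2}\|Y\|_2,\qquad p\ge2.
\end{equation}
By the Paley--Zygmund inequality, a tight sequence of such variables is therefore bounded in every $L^p$. In particular, convergence in law implies convergence of moments.

The next result is taken from \cite[Section 5.1]{NPbook}.

\begin{theorem}\label{stein}
Let $Y$ be a centered finite sum of multiple integrals with variance $s^2>0$, and let $\Gamma=\langle DY,-DL^{-1}Y\rangle$. Then $d_{TV}(Y/s,\NN)$ and $d_W(Y/s,\NN)$ are at most $2s^{-2}\sqrt{\Var\Gamma}$.
\end{theorem}

We use it in the following form. For $h\in\HH^{\odot n}$ with $n\ge2$, define
\[
[h]=\sup\bigl\{|\langle h,u\otimes v\rangle|:\ 1\le k<n,\ u\in\HH^{\odot k},\ v\in\HH^{\odot(n-k)},\ \|u\|=\|v\|=1\bigr\}.
\]

\begin{lemma}\label{flat}
Let $Y=\sum_{n=2}^dI_n(h_n)$ have symmetric kernels and variance $s^2$, and let $\theta=\max_n[h_n]$. Then $d_W(Y,s\NN)\le C_d\theta$. If $s>0$, then also $d_{TV}(Y/s,\NN)\le C_d\theta/s$.
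\end{lemma}

\begin{proof}
We may assume $s>0$. By (\ref{prod}), $\Gamma$ is a linear combination of the variables $I_{m+n-2k}(h_m\otimes_kh_n)$, $1\le k\le m\wedge n$, with coefficients bounded in terms of $d$. In a nonconstant term, $k<m$ or $k<n$. If $k<m$, the map $u\mapsto h_m\otimes_ku$ on $\HH^{\odot k}$ has norm at most $\theta$, so $\|h_m\otimes_kh_n\|\le\theta\|h_n\|\le\theta s$. The other case is symmetric. Hence $\Var\Gamma\le C_d\theta^2s^2$, and Theorem \ref{stein} applies.
\end{proof}

\section{Variations for a general chaos process}\label{var}

We keep the notation (\ref{defS})--(\ref{defR}) and assume that the $f_i$ are not all zero. By (\ref{prod}),
\begin{equation}\label{decomp}
S-\E S=\sum_{r=1}^qT_{2r},\qquad T_{2r}=c_rI_{2r}(R_r),\qquad c_r=\frac1{r!}\binom qr .
\end{equation}
The range of the operator $R_r$ consists of symmetric functions. For $u\in\HH^{\odot n}$ with $n\ge r$, Fubini's theorem gives
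\begin{equation}\label{bessel}
\sum_i\|f_i\otimes_ru\|^2=\int_{\mathbb X^{n-r}}\langle u(\cdot,t),R_ru(\cdot,t)\rangle\,d\nu^{\otimes(n-r)}(t)\le\lambda\|u\|^2 .
\end{equation}

\subsection{Variance evaluations}

We first compare $\sigma$ and $\lambda$ with covariances of squares.

\begin{lemma}\label{compare}
We have
\begin{equation}\label{sig}
\lambda^2\le\sum_{r=1}^q\|R_r\|^2\le\sigma^2\le C_q\sum_{r=1}^q\|R_r\|^2 .
\end{equation}
Moreover, with $G$ ranging over the multiple integrals of order at most $q$ and variance $1$,
\begin{equation}\label{test}
\lambda\le\sup_G\Cov(S,G^2)\le C_q\lambda .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{fub}), $\|R_r\|^2=\sum_{i,j}\|f_i\otimes_rf_j\|^2$. Summing (\ref{cov}) over the pairs $(X_i,X_j)$ gives (\ref{sig}). The upper bound in (\ref{test}) follows from (\ref{cov}) and (\ref{bessel}). For the lower bound, choose $r$ and a unit vector $g$ with $R_rg=\lambda g$, and take $G=I_r(g)/\sqrt{r!}$.
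\end{proof}

The next lemma bounds $\lambda$ in terms of the law of the observations alone.

\begin{lemma}\label{blocks}
Let $J_1,\dots,J_K$ be a partition of $J$, and let $S^{(k)}=\sum_{i\in J_k}X_i^2$. Then $\lambda$ is at most the operator norm of the matrix $\bigl(\Cov(S^{(k)},S^{(l)})^{1/2}\bigr)_{k,l}$. In particular,
\begin{align}
\lambda&\le\max_k\bigl(\Var S^{(k)}\bigr)^{1/2}+\Bigl(\sigma^2-\sum_k\Var S^{(k)}\Bigr)^{1/2},\label{block1}\\
\lambda&\le\max_i\sum_j\Cov(X_i^2,X_j^2)^{1/2}.\label{block2}
\end{align}
\end{lemma}

\begin{proof}
Fix $r$, and let $B_k$ be the nonnegative square root of the operator $\sum_{i\in J_k}f_i\otimes_{q-r}f_i$. With the row of operators $B=(B_1,\dots,B_K)$, we have $R_r=BB^*$. Hence $\|R_r\|_{\op}$ is the norm of the block matrix $B^*B=(B_kB_l)_{k,l}$. By (\ref{fub}) and (\ref{cov}),
\[
\|B_kB_l\|_{\op}^2\le\tr(B_k^2B_l^2)=\sum_{i\in J_k,\,j\in J_l}\|f_i\otimes_rf_j\|^2\le\Cov(S^{(k)},S^{(l)}).
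\]
This proves the first assertion. For (\ref{block1}), bound the off-diagonal part of the matrix by its Hilbert--Schmidt norm. For (\ref{block2}), partition $J$ into points and bound the norm by the largest row sum.
\end{proof}

\subsection{Normality when $\lambda$ is small}

The upper bound holds for every quadratic form in the $X_i$. We will need this generality for functional limit theorems.

\begin{theorem}\label{BE}
Let $A=(A_{ij})_{i,j\in J}$ be a real symmetric matrix, and let $Q=\sum_{i,j}A_{ij}X_iX_j$ have variance $s^2$. Then
\begin{equation}\label{dW}
d_W(Q-\E Q,\,s\NN)\le C_q\|A\|_{\op}\,\lambda .
\end{equation}
If $s>0$, then $d_{TV}((Q-\E Q)/s,\NN)\le C_q\|A\|_{\op}\lambda/s$. In particular,
\begin{equation}\label{dTV}
d_{TV}(F,\NN)\le C_q\,\frac{\lambda}{\sigma}.
\end{equation}
\end{theorem}

\begin{proof}
We have $Q-\E Q=\sum_{r=1}^qc_rI_{2r}(\tilde h_r)$, where $h_r=\sum_{i,j}A_{ij}f_i\otimes_{q-r}f_j$. By Lemma \ref{flat}, it suffices to prove
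\begin{equation}\label{key}
[\tilde h_r]\le\|A\|_{\op}\,\lambda .
\end{equation}

Let $u\in\HH^{\odot k}$ and $v\in\HH^{\odot(2r-k)}$ be unit vectors, with $1\le k<2r$. Expanding the symmetrization shows that $\langle\tilde h_r,u\otimes v\rangle$ is an average of terms
\begin{equation}\label{term}
\Theta=\sum_{i,j}A_{ij}\int f_i(x,y,z)\,f_j(x',y',z)\,u(x,x')\,v(y,y').
\end{equation}
The integral is over all variables. The blocks $x,y,x',y',z$ have lengths $a,b,a',b',q-r$, where
\[
a+b=a'+b'=r,\qquad a+a'=k\ge1,\qquad b+b'=2r-k\ge1 .
\]

Suppose first that $a\ge1$ and $b'\ge1$. Set
\[
\phi_i(x',y,z)=\int f_i(x,y,z)u(x,x')\,dx,\qquad
\psi_j(x',y,z)=\int f_j(x',y',z)v(y,y')\,dy' .
\]
Then $\Theta=\sum_{i,j}A_{ij}\langle\phi_i,\psi_j\rangle$. Up to the order of the variables, $\phi_i=f_i\otimes_au$ and $\psi_j=f_j\otimes_{b'}v$. By (\ref{bessel}),
\[
|\Theta|\le\|A\|_{\op}\Bigl(\sum_i\|\phi_i\|^2\Bigr)^{1/2}\Bigl(\sum_j\|\psi_j\|^2\Bigr)^{1/2}\le\|A\|_{\op}\,\lambda .
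\]

If $a=0$, then $a'=k$ and $b=r$. If $b'=0$, then $a'=r$ and $b=2r-k$. In both cases $a'\ge1$ and $b\ge1$, and the same argument applies with $f_i$ contracted against $v$ and $f_j$ against $u$. This proves (\ref{key}).
\end{proof}

For $N$ independent and identically distributed $X_i$, the bound (\ref{dTV}) has the classical order $N^{-1/2}$.

\subsection{Nonnormality when $\lambda$ is large, and the criterion}

The converse rests on a lower bound for the moments of the positive part of $S-\E S$.

\begin{proposition}\label{lower}
For every integer $k\ge1$,
\[
\|(S-\E S)_+\|_{k+1}\ge e^{-2q}\,k\,\lambda .
\]
\end{proposition}

\begin{proof}
Choose $r$ and a unit vector $g\in\HH^{\odot r}$ with $R_rg=\lambda g$.

\emph{Step 1 (Wick powers of $g$).} Define unit vectors $g_k\in\HH^{\odot rk}$ by
\[
g_1=g,\qquad g_{k+1}=\frac{g\sym g_k}{\|g\sym g_k\|}.
\]
The denominator is positive by (\ref{symm}). Put $s_k=\binom{rk}r\|g\otimes_rg_k\|^2$, so that $s_1=1$. Since $\|g_k\|=1$ and $g_{k+1}$ is symmetric,
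\[
\|g\otimes_rg_{k+1}\|\ge\langle g\otimes g_k,g_{k+1}\rangle=\|g\sym g_k\| .
\]
Keeping only the first and last terms on the right of (\ref{symm}), we obtain
\[
s_{k+1}\ge\binom{r(k+1)}r\|g\sym g_k\|^2\ge1+s_k .
\]
Thus $s_k\ge k$.

\emph{Step 2 (Covariance with $S$).} Let $G_k=I_{rk}(g_k)/\sqrt{(rk)!}$. As operators, $R_r\ge\lambda\,g\otimes g$. Hence (\ref{cov}) and the equality in (\ref{bessel}) give
\[
\E[(S-\E S)G_k^2]\ge\binom{rk}r\sum_i\|f_i\otimes_rg_k\|^2\ge\lambda s_k\ge k\lambda .
\]

\emph{Step 3 (Conclusion).} By H\"older's inequality and (\ref{hyper}),
\[
k\lambda\le\|(S-\E S)_+\|_{k+1}\|G_k\|_{2+2/k}^2\le\Bigl(1+\frac2k\Bigr)^{rk}\|(S-\E S)_+\|_{k+1}.
\]
Finally, $(1+2/k)^{rk}\le e^{2q}$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Fix $q\ge1$, and consider any sequence of finite nonzero families of multiple integrals of order $q$. The following are equivalent as $N\to\infty$:
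\begin{enumerate}
\item[(i)] $F_N$ converges in law to $\NN$;
\item[(ii)] $\lambda_N/\sigma_N\to0$;
\item[(iii)] $\Cov(F_N,G_N^2)\to0$ for every sequence of multiple integrals $G_N$ of order at most $q$ and variance $1$;
\item[(iv)] $d_{TV}(F_N,\NN)\to0$;
\item[(v)] every limit in law $Y$ of a subsequence of $(F_N)$ satisfies $\E e^{tY}<\infty$ for all $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The covariances in (iii) are nonnegative by (\ref{cov}), so (ii) and (iii) are equivalent by (\ref{test}). By (\ref{dTV}), (ii) implies (iv). Clearly (iv) implies (i), and (i) implies (v).

Suppose that (ii) fails. Since $\E F_N^2=1$, there is a subsequence along which $\lambda_N/\sigma_N\ge\varepsilon>0$ and $F_N$ converges in law to some $Y$. Put $c=e^{-2q}\varepsilon$. Proposition \ref{lower} and (\ref{hyper}) give $\E Y_+^{k+1}\ge(ck)^{k+1}$ for all $k\ge1$. Since $(k+1)!\le(2k)^{k+1}$,
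\[
1+\E e^{tY}\ge\E e^{tY_+}\ge\sum_{k\ge1}(tc/2)^{k+1}.
\]
The series diverges for $t\ge2/c$, so (v) fails.
\end{proof}

\subsection{A third moment theorem}

In the two cases below, the criterion reduces to the skewness of the statistic. For stationary Gaussian sequences, the third moment theorem is due to Neufcourt and Viens \cite{NV}, who also identify the exact rate.

\begin{theorem}\label{third}
Assume that $q\le2$, or that $q$ is arbitrary and all the functions $f_i$ are nonnegative. Then
\begin{equation}\label{skew}
\E(S-\E S)^3\ge\lambda^3,\qquad d_{TV}(F,\NN)\le C_q(\E F^3)^{1/3}.
\end{equation}
For a sequence of such families, $F_N$ converges in law to $\NN$ if and only if $\E F_N^3\to0$.
\end{theorem}

\begin{proof}
By (\ref{dTV}) and (\ref{hyper}), only the first inequality needs a proof. For $q=1$, its left side equals $8\tr R_1^3$. The case $q=2$ is Lemma \ref{A1} in the Appendix.

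If the kernels are nonnegative, so is every $\E[T_{2r}T_{2r'}T_{2r''}]$, by (\ref{prod}). Moreover, $\tilde R_r\ge\frac{(r!)^2}{(2r)!}R_r$ pointwise. Viewing $\tilde R_r$ as an operator on $\HH^{\otimes r}$, we get, for each $r$,
\[
\E(S-\E S)^3\ge\E T_{2r}^3=c_r^3\Bigl(\frac{(2r)!}{r!}\Bigr)^3\tr\tilde R_r^3\ge\binom qr^3\tr R_r^3\ge\|R_r\|_{\op}^3 .\qedhere
\]
\end{proof}

We do not know whether the conclusion holds for signed kernels when $q\ge3$.

\subsection{Normality of the adjusted variations}

For the Rosenblatt process, a Gaussian limit is recovered in \cite{TV} by subtracting a second-chaos variable. In general, the non-Gaussian part of $S$ is carried by the large eigenvalues of the $R_r$. Write $R_r=\sum_j\lambda_{r,j}\,g_{r,j}\otimes g_{r,j}$ with orthonormal eigenvectors. The variable $I_{2r}(g_{r,j}\otimes g_{r,j})$ is the Wick square of the principal component $I_r(g_{r,j})$.

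\begin{theorem}\label{adjust}
For $0<\varepsilon\le1$, let
\[
U_\varepsilon=\frac1\sigma\sum_{r=1}^qc_r\sum_{j:\,\lambda_{r,j}>\varepsilon\sigma}\lambda_{r,j}\,I_{2r}(g_{r,j}\otimes g_{r,j}).
\]
This sum has at most $\varepsilon^{-2}$ terms. The variance $s^2$ of $F-U_\varepsilon$ is at most $C_q$, and
\[
d_W(F-U_\varepsilon,\,s\NN)\le C_q\,\varepsilon^{1/3}.
\]
\end{theorem}

\begin{proof}
By (\ref{sig}), $\sum_{r,j}\lambda_{r,j}^2\le\sigma^2$, which bounds the number of terms. Let $R_r'$ be the part of $R_r$ with eigenvalues at most $\varepsilon\sigma$. Then $F-U_\varepsilon=\sigma^{-1}\sum_rc_rI_{2r}(R_r')$ and $\|R_r'\|\le\sigma$, so $s^2\le C_q$. Lemma \ref{A2} in the Appendix gives $[\tilde R_r']\le3\varepsilon^{1/3}\sigma$. We conclude by Lemma \ref{flat}.
\end{proof}

A different adjustment handles variations of higher order. For a polynomial $P$ and a variable $X$ in the $q$th chaos, set
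\[
\ell_P(X)=\sum_{r=1}^q\frac1{r!}\,I_r\bigl(\E[P'(X)D^rX]\bigr).
\]
For $q=1$ this is the first Hermite term of $P(X)$. For $P(x)=x^2$ it vanishes in every chaos, because $X$ and $D^rX$ have different orders.

\begin{theorem}\label{poly}
Assume that $\E X_i^2\le1$ for all $i$. Let $s^2$ be the variance of
\[
Y=\sum_i\bigl(P(X_i)-\E P(X_i)-\ell_P(X_i)\bigr).
\]
Then $s\le C_{q,P}\,\sigma$ and $d_W(Y,s\NN)\le C_{q,P}\,\lambda$.
\end{theorem}

\begin{proof}
By Stroock's formula, the $n$th kernel of $X^m$ is $\E[D^n(X^m)]/n!$. In Leibniz's rule, the terms in which all derivatives fall on a single factor make up $\ell_{x^m}(X)$. We expand the other terms by (\ref{prod}). It follows that $Y$ is a linear combination, depending only on $q$ and $P$, of multiple integrals with kernels $\sum_if_i^\pi$. Here $f_i^\pi$ is obtained from several copies of $f_i$ by identifying and integrating pairs of variables from different copies, according to a pattern $\pi$. At least two copies keep a free variable. We call these copies \emph{open}.

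We use two elementary facts. First, integrating the product of two kernels over all their common variables gives a kernel whose norm is at most the product of their norms. Second, a bipartite graph with no isolated vertex and at least two vertices on each side has two disjoint edges.

Let $u,v$ be symmetric unit vectors of positive orders, and expand the symmetrization in $\langle\tilde f_i^\pi,u\otimes v\rangle$. In each term, join an open copy to $u$ or to $v$ when they share a variable. Choose two disjoint edges and perform the corresponding contractions first. The term is then at most $\|f_i\otimes_au\|\,\|f_i\otimes_bv\|$ in absolute value, with $a,b\ge1$ independent of $i$. By the Cauchy--Schwarz inequality and (\ref{bessel}), $[\sum_i\tilde f_i^\pi]\le\lambda$. Lemma \ref{flat} gives the bound on $d_W$.

The same argument, applied to the open copies of $f_i$ and those of $f_j$, gives
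\[
|\langle\tilde f_i^\pi,\tilde f_j^\pi\rangle|\le\max_{a\ge1}\|f_i\otimes_af_j\|^2\le\Cov(X_i^2,X_j^2).
\]
Summing over $i$ and $j$ gives the bound on $s$.
\end{proof}

\subsection{Stationary sequences}

Let $(X_i)_{i\ge1}$ be a stationary sequence in the $q$th chaos with $\E X_1^2=1$, and take $J=\{1,\dots,N\}$. Stationarity is assumed only in law: the kernels need not be shifts of one another. For $n\in\mathbb Z$, put
\[
\rho(n)=\E[X_1X_{1+|n|}],\qquad\gamma(n)=\Cov(X_1^2,X_{1+|n|}^2).
\]
By (\ref{cov}) and stationarity,
\begin{equation}\label{gam}
\gamma(n)\ge2\rho(n)^2,\qquad\frac{\sigma_N^2}N=\sum_{|n|<N}\Bigl(1-\frac{|n|}N\Bigr)\gamma(n).
\end{equation}
In particular, $\sigma_N^2/N$ is nondecreasing and at least $2$. Let $W_N$ be the polygonal process on $[0,1]$ with $W_N(m/N)=(S_m-m)/\sigma_N$ for $0\le m\le N$.

\begin{theorem}\label{stat}
For every stationary sequence as above, the following hold.
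\begin{enumerate}
\item[(a)] $W_N$ converges in law in $C[0,1]$ to a standard Brownian motion if and only if $\sigma_{2N}^2/\sigma_N^2\to2$.
\item[(b)] This condition is satisfied if $\sum_n\gamma(n)<\infty$, and also if $\gamma(n)=O(1/|n|)$.
\item[(c)] $d_{TV}(F_N,\NN)\le C_q\,\sigma_N^{-1}\sum_{|n|<N}\gamma(n)^{1/2}$.
\item[(d)] If $\sum_n\gamma(n)<\infty$, then for every $m$ the variables
\[
N^{-1/2}\sum_{i=1}^N\bigl(X_iX_{i+k}-\rho(k)\bigr),\qquad0\le k\le m,
\]
converge jointly in law to a centered Gaussian vector.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $W_N$ converges to Brownian motion, then by (\ref{hyper}),
\[
\sigma_N^2/\sigma_{2N}^2=\E[W_{2N}(1/2)^2]\to1/2 .
\]

Conversely, assume $\sigma_{2N}^2/\sigma_N^2\to2$. The monotone sequence $\sigma_N^2/N$ is then slowly varying, so
\begin{equation}\label{rv}
\sigma_{m_N}^2/\sigma_N^2\to t\qquad\text{whenever }m_N/N\to t\in(0,1].
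\end{equation}
Apply (\ref{block1}) to $K$ consecutive blocks whose lengths differ by at most one. By (\ref{rv}), $\limsup_N\lambda_N/\sigma_N\le K^{-1/2}$. Since $K$ is arbitrary, $\lambda_N/\sigma_N\to0$.

A linear combination of finitely many values of $W_N$ has the form $(Q-\E Q)/\sigma_N$, where the matrix of $Q$ is diagonal with bounded entries. By (\ref{rv}), stationarity and polarization, its variance converges to that of the same combination of Brownian values. Hence (\ref{dW}) gives the convergence of the finite-dimensional distributions. For grid points with $|t-t'|=m/N$, (\ref{hyper}) and the monotonicity of $\sigma_N^2/N$ give
\[
\E|W_N(t)-W_N(t')|^4\le C_q(\sigma_m^2/\sigma_N^2)^2\le C_q|t-t'|^2 .
\]
By linear interpolation, this bound extends to all $t,t'$ with a larger constant. Tightness follows.

(b) We have
\[
0\le\sigma_{2N}^2-2\sigma_N^2\le2\sum_{n=1}^{2N}n\gamma(n).
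\]
If $\gamma$ is summable, the right side is $o(N)$. If $\gamma(n)=O(1/|n|)$ and $\gamma$ is not summable, the right side is $O(N)$, while $\sigma_N^2/N\to\infty$. In both cases it is $o(\sigma_N^2)$.

(c) Combine (\ref{block2}) and (\ref{dTV}).

(d) A linear combination of these variables is $N^{-1/2}(Q-\E Q)$, where $Q$ is a quadratic form in $X_1,\dots,X_{N+m}$ whose band matrix has bounded norm. By (b) and the proof of (a), $\lambda_{N+m}=o(\sqrt N)$. In view of (\ref{dW}), it remains to show that $N^{-1}\Var Q$ converges. Write $4xy=(x+y)^2-(x-y)^2$ and use both inequalities in (\ref{cov}). For $0\le k,l\le m$, this gives
\[
|\Cov(X_iX_{i+k},X_jX_{j+l})|\le C_q\sum_{|n|\le m}\gamma(i-j+n).
\]
The right side is summable in $i-j$, so $N^{-1}\Var Q$ converges by stationarity.
\end{proof}

For $q=1$ we have $\gamma=2\rho^2$, and the summability of $\gamma$ is the condition of Breuer and Major \cite{BM}.

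\section{The estimators for the self-similarity parameter}\label{est}

Let $Z$ be any $H$-self-similar process with stationary increments in the $q$th chaos, with $0<H<1$ and $\E Z(1)^2=1$. We apply the preceding results to $X_i=Z(i)-Z(i-1)$, for which
\[
\rho(n)=\tfrac12\bigl(|n+1|^{2H}+|n-1|^{2H}-2|n|^{2H}\bigr).
\]
The observations are $\Delta_i=Z(i/N)-Z((i-1)/N)$, $1\le i\le N$. As in \cite{TV}, we consider
\[
A_N=\frac1N\sum_{i=1}^N\Delta_i^2,\qquad\hat H_N=-\frac{\log A_N}{2\log N},\qquad V_N=N^{2H}A_N-1 .
\]
By self-similarity, $(N^H\Delta_i)_{i\le N}$ has the law of $(X_i)_{i\le N}$. Therefore $NV_N/\sigma_N$ has the law of $F_N$. Moreover,
\begin{equation}\label{HV}
2\log N\,(H-\hat H_N)=\log(1+V_N).
\end{equation}
By (\ref{gam}), fractional Brownian motion minimizes $\Var V_N$ among all these processes, for every $N$ and $H$.

To estimate the variance, take integers $b=b_N\to\infty$ such that $K=\lfloor N/b\rfloor\to\infty$, and put
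\[
\hat s_N^2=\frac1{Kb}\sum_{k=1}^K\Biggl(\sum_{i=(k-1)b+1}^{kb}\Bigl(\frac{\Delta_i^2}{A_N}-1\Bigr)\Biggr)^2 .
\]

\begin{theorem}\label{estim}
If $\gamma(n)\to0$, then $2N\sigma_N^{-1}\log N\,(\hat H_N-H)$ converges in law to $\NN$ if and only if $\lambda_N/\sigma_N\to0$.

Without any assumption on $\gamma$, the following are equivalent:
\begin{enumerate}
\item[(i)] the sequence $\sqrt N\log N\,(\hat H_N-H)$ is tight;
\item[(ii)] this sequence converges in law to a nondegenerate centered normal variable;
\item[(iii)] $s^2:=\sum_{n\in\mathbb Z}\gamma(n)<\infty$.
\end{enumerate}
When these conditions hold, $H<3/4$ and
\begin{equation}\label{student}
\frac{2\sqrt N\log N}{\hat s_N}\,(\hat H_N-H)\longrightarrow\NN\qquad\text{in law}.
\end{equation}
\end{theorem}

\begin{proof}
If $\gamma(n)\to0$, then $V_N\to0$ in $L^2(\Omega)$, so $\log(1+V_N)=V_N(1+o_P(1))$. The first assertion follows from (\ref{HV}) and Theorem \ref{main}.

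Under (iii), $\sigma_N^2/N\to s^2\ge2$. Theorem \ref{stat} and (\ref{HV}) then show that $2\sqrt N\log N\,(\hat H_N-H)$ converges in law to $s\NN$. Thus (iii) implies (ii), which implies (i). Under (i), $\sqrt NV_N$ is tight by (\ref{HV}). It lies in a fixed sum of chaoses, so its variance $\sigma_N^2/N$ is bounded. By (\ref{gam}), this is (iii). Also by (\ref{gam}), (iii) forces $\sum_n\rho(n)^2<\infty$, that is, $H<3/4$.

It remains to show that $\hat s_N^2\to s^2$ in probability under (iii). Put
\[
U_k=b^{-1/2}\sum_{i=(k-1)b+1}^{kb}(N^{2H}\Delta_i^2-1),
\qquad\text{so that}\qquad
\hat s_N^2=\frac1{(1+V_N)^2K}\sum_{k=1}^K(U_k-\sqrt b\,V_N)^2 .
\]
Since $b/N\to0$, we have $\sqrt b\,V_N\to0$ in $L^2(\Omega)$. For fixed $m$, Theorem \ref{stat} shows that $(U_1,\dots,U_m)$ converges in law, with all moments, to $m$ independent copies of $s\NN$. Divide $1,\dots,K$ into consecutive groups of size $m$ and a remainder of fewer than $m$ indices. By stationarity and the triangle inequality,
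\[
\limsup_{N\to\infty}\E\Bigl|\frac1K\sum_{k=1}^KU_k^2-s^2\Bigr|\le s^2\sqrt{2/m}.
\]
Letting $m\to\infty$ completes the proof.
\end{proof}

We now apply the criterion to two families of models. In the rest of this section, $c$ and $C$ may depend on the process.

Let $H\in(1/2,1)$, and let $g$ be a nonzero symmetric function on $(0,\infty)^q$, homogeneous of degree $H-1-q/2$ and extended by zero to $\mathbb R^q$. The generalized Hermite process of Bai and Taqqu \cite{BT} is
\begin{equation}\label{GH}
Z(t)=c\,I_q\Bigl(\int_0^tg_u\,du\Bigr),\qquad g_u(y)=g(u-y_1,\dots,u-y_q).
\end{equation}
The next theorem covers their Class (B). An example is $g(x)=(x_1+\dots+x_q)^{H-1-q/2}$.

\begin{theorem}\label{classB}
Suppose that $g$ is bounded on the unit sphere. Then, for every $q$, $F_N$ converges in law to $\NN$ if and only if $H\le3/4$. If $H<3/4$, then (\ref{student}) holds.
\end{theorem}

\begin{proof}
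Let $e_{j,u}=2^{-j/2}\mathbf 1_{[u-2^j,u]}$ for $j\in\mathbb Z$. By homogeneity and boundedness,
\[
|g_u|\le C\sum_j2^{j(H-1)}e_{j,u}^{\otimes q}.
\]
For $u<v$, the product $\langle e_{j,u},e_{k,v}\rangle$ is at most $2^{-|j-k|/2}$, and it vanishes unless $2^k>v-u$. Since $0<1-H<1/2$, we obtain, for $1\le r\le q$,
\[
\bigl\||g_u|\otimes_r|g_v|\bigr\|\le C\sum_{k:\,2^k>v-u}\ \sum_j2^{(j+k)(H-1)-|j-k|/2}\le C(v-u)^{2H-2}.
\]
Minkowski's inequality and (\ref{cov}) give $\gamma(n)\le C(1+|n|)^{4H-4}$. For $H\le3/4$, Theorem \ref{stat} applies. For $H<3/4$, condition (iii) of Theorem \ref{estim} holds.

For $H>3/4$, the same bound gives $\sigma_N\le CN^{2H-1}$. On the other hand, $\|R_q\|_{\op}$ is the largest eigenvalue of the matrix $(\rho(i-j))_{i,j\le N}$, so
\[
\lambda_N\ge\frac1N\sum_{i,j=1}^N\rho(i-j)=N^{2H-1}.
\]
By Theorem \ref{main}, $F_N$ is not asymptotically normal.
\end{proof}

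The Hermite process of order $q\ge2$ corresponds to
\[
g(x)=\prod_{j=1}^qx_j^{-(1+\delta)/2},\qquad\delta=\frac{2(1-H)}q\in\Bigl(0,\frac12\Bigr),
\]
which is unbounded on the sphere. Ayache and Tudor \cite{AT} obtain a Gaussian limit by keeping $2^{(\log_2N)^\beta}$ of the $N$ increments, with $\beta<1$. Our criterion gives the exact number of evenly spread increments that can be kept. The case $M=N$ recovers the nonnormality found in \cite{TV,CTV}.

\begin{proposition}\label{hermite}
Let $Z$ be a Hermite process of order $q\ge2$. Let $M=M_N\to\infty$ with $M\le N$, put $m=\lfloor N/M\rfloor$, and take $J=\{m,2m,\dots,Mm\}$. Then $F_N$ converges in law to $\NN$ if and only if $M=o(N^{2\delta})$.
\end{proposition}

\begin{proof}
Put $\varphi_u(y)=(u-y)_+^{-(1+\delta)/2}$. Then $f_i=c\int_{i-1}^i\varphi_u^{\otimes q}\,du$ and $\int\varphi_u\varphi_v=c|u-v|^{-\delta}$. Thus $\|f_i\otimes_rf_j\|^2$ is a constant times
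\[
\int_{[i-1,i]^2}du\,dv\int_{[j-1,j]^2}du'\,dv'\,\bigl(|u-v|\,|u'-v'|\bigr)^{-(q-r)\delta}\bigl(|u-u'|\,|v-v'|\bigr)^{-r\delta}.
\]
Since $q\delta<1$, (\ref{cov}) gives $\gamma(n)\le C(1+|n|)^{-2\delta}$. As $2\delta<1$ and $Mm\ge N/2$, this bound, (\ref{gam}) and (\ref{block2}) yield
\[
2M\le\sigma_N^2\le C(M+M^2N^{-2\delta}),\qquad\lambda_N\le C(1+MN^{-\delta}).
\]
If $M=o(N^{2\delta})$, it follows that $\lambda_N/\sigma_N\to0$.

Now let $e=N^{-1/2}\mathbf 1_{[-N,0]}$. For $0\le u\le N$ we have $\int\varphi_ue\ge cN^{-\delta/2}$, so, pointwise,
\[
f_i\otimes_1e\ge cN^{-\delta/2}\int_{i-1}^i\varphi_u^{\otimes(q-1)}\,du .
\]
The norm of the last integral is a positive constant. By (\ref{bessel}), $\lambda_N\ge cMN^{-\delta}$. Along any subsequence on which $MN^{-2\delta}$ is bounded away from zero, $\lambda_N/\sigma_N$ is therefore bounded away from zero. Theorem \ref{main} gives both assertions.
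\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

\begin{lemma}\label{A1}
If $q=2$, then $\kappa:=\E(S-\E S)^3\ge\lambda^3$.
\end{lemma}

\begin{proof}
Put $h=\tilde R_2$. By (\ref{decomp}), $T_2=2I_2(R_1)$ and $T_4=\frac12I_4(h)$. We identify $\HH^{\odot2}$ with the symmetric Hilbert--Schmidt operators on $\HH$. Let $M$ be the self-adjoint operator on $\HH^{\odot2}$ with kernel $h$. Since
\[
h(x,y,z,w)=\frac13\sum_i\bigl(f_i(x,y)f_i(z,w)+f_i(x,z)f_i(y,w)+f_i(x,w)f_i(y,z)\bigr),
\]
we have
\begin{equation}\label{M1}
\langle B,MB\rangle=\frac13\langle B,R_2B\rangle+\frac23\sum_i\tr(f_iBf_iB).
\end{equation}
Now $|\tr(f_iBf_iB)|\le\tr(f_i^2B^2)$ and $\sum_if_i^2=R_1$, where the products are products of operators. Hence
\begin{equation}\label{M2}
\langle B,MB\rangle\ge\frac13\langle B,R_2B\rangle-\frac23\tr(R_1B^2).
\end{equation}

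Write $h=\sum_j\mu_jB_j\otimes B_j$ with orthonormal $B_j\in\HH^{\odot2}$, and put $p_j=\tr(R_1B_j^2)\ge0$. Then $\langle h\otimes_3h,R_1\rangle=\sum_j\mu_j^2p_j$, and the product formula gives
\begin{align*}
\E T_2^3&=64\tr R_1^3,&\E[T_2^2T_4]&=48\langle R_1,MR_1\rangle,\\
\E[T_2T_4^2]&=96\sum_j\mu_j^2p_j,&\E T_4^3&=216\sum_j\mu_j^3 .
\end{align*}
Since $\tr(f_iR_1f_iR_1)=\|R_1^{1/2}f_iR_1^{1/2}\|^2$, formula (\ref{M1}) shows that $\E[T_2^2T_4]\ge0$. Therefore
\[
\kappa\ge64\tr R_1^3+\sum_j\bigl(288\mu_j^2p_j+216\mu_j^3\bigr).
\]
If $\mu_j\ge0$, the $j$th term is at least $216|\mu_j|^3$. If $\mu_j<0$, then (\ref{M2}) gives $p_j\ge\frac32|\mu_j|$, and the $j$th term is at least $(432-216)|\mu_j|^3$. Thus
\[
\kappa\ge64\|R_1\|_{\op}^3+216\|M\|_{\op}^3 .
\]
In particular, $\|R_1\|_{\op}\le\kappa^{1/3}/4$ and $\|M\|_{\op}\le\kappa^{1/3}/6$. Using (\ref{M2}) once more,
\[
\|R_2\|_{\op}\le3\|M\|_{\op}+2\|R_1\|_{\op}\le\kappa^{1/3}.\qedhere
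\]
\end{proof}

\begin{lemma}\label{A2}
Let $0<\varepsilon\le1$, and let $R$ be an operator on $\HH^{\otimes r}$ with $0\le R\le R_r$ and $\|R\|_{\op}\le\varepsilon\sigma$. Then its symmetrized kernel satisfies $[\tilde R]\le3\varepsilon^{1/3}\sigma$.
\end{lemma}

\begin{proof}
As in (\ref{term}), it suffices to bound
\[
\Theta=\int R(x,y;x',y')\,u(x,x')\,v(y,y')
\]
for unit vectors $u,v$, where the blocks have lengths $a,b,a',b'$. Take singular value decompositions
\[
u=\sum_k\alpha_k\,u_k\otimes u_k',\qquad v=\sum_l\beta_l\,v_l\otimes v_l',
\]
with $\alpha_k,\beta_l\ge0$ and $\sum_k\alpha_k^2=\sum_l\beta_l^2=1$. We use the convention $\HH^{\otimes0}=\mathbb R$. Put
\[
p_{kl}=\langle u_k\otimes v_l,R(u_k\otimes v_l)\rangle,
\]
and define $p_{kl}'$ in the same way with the primed vectors. These numbers lie in $[0,\varepsilon\sigma]$. Since $R\ge0$,
\begin{equation}\label{cs}
|\Theta|\le\sum_{k,l}\alpha_k\beta_l\,(p_{kl}\,p_{kl}')^{1/2}.
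\end{equation}
If $a\ge1$, then $R\le R_r$ and Bessel's inequality give
\begin{equation}\label{marg}
\sum_lp_{kl}\le\sum_i\sum_l\|f_i\otimes_r(u_k\otimes v_l)\|^2\le\sum_i\|f_i\otimes_au_k\|^2=\langle u_k,R_au_k\rangle .
\end{equation}
The analogous bounds hold for $b$, $a'$ and $b'$.

Suppose that one of the four lengths is zero. By symmetry, we may take $a=0$. Then the index $k$ takes a single value and $a'\ge1$. By (\ref{cs}), the primed form of (\ref{marg}), and (\ref{sig}),
\[
|\Theta|\le(\varepsilon\sigma)^{1/2}\Bigl(\sum_lp_{kl}'\Bigr)^{1/2}\le(\varepsilon\sigma\lambda)^{1/2}\le\varepsilon^{1/3}\sigma .
\]

Suppose now that all four lengths are positive. By (\ref{marg}), the Cauchy--Schwarz inequality and (\ref{sig}),
\[
\sum_{k,l}\alpha_kp_{kl}\le\|R_a\|\le\sigma,\qquad\sum_{k,l}\beta_lp_{kl}\le\|R_b\|\le\sigma .
\]
For $t>0$ and $\alpha,\beta\ge0$, we have $\alpha\beta\le t(\alpha+\beta)+\alpha^2\beta^2/t^2$, as one sees by considering whether $\min(\alpha,\beta)\le t$. With $t=\varepsilon^{1/3}$, this gives
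\[
\sum_{k,l}\alpha_k\beta_lp_{kl}\le2t\sigma+\frac{\varepsilon\sigma}{t^2}=3\varepsilon^{1/3}\sigma .
\]
The same bound holds with $p_{kl}'$ in place of $p_{kl}$. The Cauchy--Schwarz inequality in (\ref{cs}) completes the proof.
\end{proof}

\end{document}
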